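\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Map}{Map}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}

\begin{document}

\title[Monoidal TC of finite complexes]{Monoidal Topological Complexity of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Iwase--Sakai equality $\TC^M(X)=\TC(X)$ for every finite complex with $\dim X\le 2\TC(X)-2$ and for every finite aspherical complex. This range is twice the one known before, and it is optimal: for infinitely many $n$ the equality fails for a finite complex with $\TC=n$ and dimension $2n-1$. We also show that it fails for a simply connected finite complex.
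\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity $\TC(X)$ counts the continuous rules needed to plan the motion of a system with configuration space $X$~\cite{Fa}. It is natural to require that a system which is already at its destination stays still. This requirement leads to the monoidal topological complexity $\TC^M(X)$ of Iwase and Sakai~\cite{IS1}.

The definitions are as follows. The {\em topological complexity} $\TC(X)$ is the least $n$ for which $X\times X$ has an open cover $U_0,\dots,U_n$ with a continuous choice, on each $U_i$, of a path $s_i(x,y)$ from $x$ to $y$. For the {\em monoidal topological complexity} $\TC^M(X)$ one asks in addition that each $U_i$ contains the diagonal and that the paths $s_i(x,x)$ are constant. Both numbers are homotopy invariants of CW complexes (see~\cite{CGV}), and for finite complexes~\cite{IS2},\cite{Dr1}
\begin{equation}\label{one}
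\TC(X)\le \TC^M(X)\le \TC(X)+1.
\end{equation}

Iwase and Sakai conjectured that $\TC^M(X)=\TC(X)$~\cite{IS2}. The main general result is due to Dranishnikov~\cite{Dr1}. He proved the equality for $r$-connected complexes with
\begin{equation}\label{old}
\dim X\le (r+1)(\TC(X)+1)-2 .
\end{equation}
The equality is also known for connected Lie groups~\cite{Dr1} and H-spaces~\cite{CGV}, for certain polyhedral products~\cite{AG}, and for many symmetric products of nonorientable surfaces~\cite{GJ}. Its analogs for several lower bounds of the two invariants were proved in~\cite{CGV}, and the range (\ref{old}) was recently carried over to the parametrized setting~\cite{AD}.

In this paper we find how far the equality extends for finite complexes. All complexes are assumed to be connected. Our main result doubles the range (\ref{old}).

\

{\bf Theorem A.} (Theorem~\ref{main}) {\em Let $X$ be an $r$-connected finite complex, $r\ge0$, with
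$$\dim X\le 2(r+1)(\TC(X)+1)-4.$$
Then $\TC^M(X)=\TC(X)$. In particular, this holds for every finite complex with $\dim X\le2\TC(X)-2$.}

\

As a consequence, the equality holds for all finite aspherical complexes (Corollary~\ref{aspherical}). The next theorem shows that the bound $2\TC(X)-2$ cannot be raised.

\

{\bf Theorem B.} (Theorem~\ref{sharp}) {\em Let $n=2c+1\ge 15$ and $n\equiv 3 \bmod 4$. There is a complex $X=(\R P^c\vee\R P^{c+1})\cup e^{2n-1}$ with
$$\TC(X)=n\quad\text{and}\quad\TC^M(X)=n+1.$$
Thus, the least dimension of a finite complex with $\TC=n\ne\TC^M$ is exactly $2n-1$.}

\

Some bound on the dimension is needed even in the absence of the fundamental group.

\

{\bf Theorem C.} (Theorem~\ref{sharp}) {\em There is a simply connected complex $X=(\C P^{30}\vee\C P^{30})\cup e^{248}$ with $\TC(X)=60$ and $\TC^M(X)=61$.}

\

The proofs of Theorems B and C have two points of contact with Dranishnikov's treatment of wedges and connected sums in~\cite{Dr2}, which builds on his work with Sadykov~\cite{DS}. There the square of a wedge $Y_1\vee Y_2$ is cut into four products. Sections over the pieces are pasted by means of the connectivity of the fiber, and an obstruction is detected by showing that the contributions of $Y_1\times Y_2$ and $Y_2\times Y_1$ do not cancel. We use this pasting in the upper bound for $\TC$. Two analogous cross terms, carried to the diagonal by one extra cell, give the lower bound for $\TC^M$. The idea of attaching a cell by means of a class that dies after a few suspensions comes from Iwase's counterexamples to the Ganea conjecture~\cite{Iw}.

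For Theorem A we show that the restriction of any motion planner to the diagonal becomes trivial after fiberwise suspension. The proof follows the fixed points of the partial maps $y\mapsto s_0(x,y)(t)$, which join a constant map to the identity. It is modeled on Dold's fixed point transfer~\cite{Do}. A similar count of the moments when a path meets its own endpoint underlies the loop coproduct of~\cite{GH}.

\section{Preliminaries}

Base points are denoted by $o$. Fibrations are Hurewicz fibrations, and homotopies of sections are fiberwise. When a map from $Z$ to the base of a fibration is understood, a {\em section over $Z$} is a section of the pull-back.

\subsection{Fiberwise joins}
Let $J_n(X)\to X\times X$ be the fiberwise join of $n+1$ copies of the path fibration. A point over $(x,y)$ is a formal sum $t_0\gamma_0+\dots+t_n\gamma_n$ of paths from $x$ to $y$, where $t_i\ge0$ and $\sum t_i=1$. We use Milnor's topology. Thus, a map to $J_n(X)$ is continuous if each $t_i$ is continuous and each $\gamma_i$ is continuous on the set $\{t_i>0\}$.

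The fiber is homotopy equivalent to the join of $n+1$ copies of $\Omega X$. If $X$ is $r$-connected, then by~\cite{Mi} it is $k$-connected for
\begin{equation}\label{k}
k=(r+1)(n+1)-2.
\end{equation}
Let $\hat x$ be the constant path at $x$. The {\em canonical section} $\kappa$ over the diagonal is given by $t_0=1$ and $\gamma_0=\hat x$.

\begin{thm}[\cite{Sch},\cite{Dr1}]\label{char}
Let $X$ be a finite complex. Then $\TC(X)\le n$ if and only if $J_n(X)$ has a section. Further, $\TC^M(X)\le n$ if and only if $J_n(X)$ has a section which equals $\kappa$ over the diagonal.
\end{thm}

We also recall that if $Z$ is a finite complex with $\cat Z\le j$, then $J_j(X)$ has a section over any map $Z\to X\times X$. For this and other standard properties of the LS-category see~\cite{Sch},\cite{CLOT}.

\subsection{Pasting sections}
We use the pasting lemma of~\cite{DS},\cite{Dr2} in the following relative form.

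\begin{lemma}\label{paste}
Let $E\to Z$ be a fibration with $k$-connected fibers over a CW complex, and let $Z_1,Z_2$ be subcomplexes with $\dim Z_2\le k$. Suppose that a section $\sigma$ over $Z$ and a section $\sigma'$ over $Z_1\cup Z_2$ agree on $Z_1$. Then $\sigma$ is homotopic rel $Z_1$ to an extension of $\sigma'$.
\end{lemma}
\begin{proof}
There are no obstructions to a homotopy from $\sigma$ to $\sigma'$ over $Z_1\cup Z_2$ rel $Z_1$. This homotopy extends over $Z$ by the homotopy lifting property for CW pairs.
\end{proof}

\subsection{Spaces of sections}
Suppose that a fibration over a finite complex has a preferred section. For subcomplexes $T_0\subset T$ let $\Gamma(T,T_0)$ be the space of sections over $T$ that agree with the preferred one on $T_0$. It is a pointed space. Restriction to a subcomplex $T'\subset T$ is a Serre fibration $\Gamma(T,T_0)\to\Gamma(T',T'\cap T_0)$.

\begin{lemma}\label{untwist}
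{\rm(a)} Let $M$ be a compact triangulated manifold. For a fibration over $D^l\times M$ with a preferred section, $\Gamma(D^l\times M,\partial(D^l\times M))$ is weakly equivalent to $\Omega^l\Gamma(M,\partial M)$.

{\rm(b)} Let $(B,S)$ be the reduced suspension of a finite pointed CW pair, and let $(Z,L)$ be a finite CW pair. For a fibration over $B\times Z$ with a preferred section, the restriction
$$\Gamma(B\times Z,\,B\times L\cup o\times Z)\to\Gamma(S\times Z,\,S\times L\cup o\times Z)$$
is weakly equivalent, as a map of pointed spaces, to
$$\Map_*(B,\Gamma(Z,L))\to\Map_*(S,\Gamma(Z,L)).$$
Here $\Gamma(Z,L)$ is formed over $o\times Z$.
\end{lemma}
\begin{proof}
Consider a fibration with a preferred section over $C\times Z$, where $C$ is a contractible finite complex. A contraction of $C$ to $o$ pulls these data back to $C\times Z\times I$. At one end we have the given data. At the other end we have the product of $C$ with their restriction to $o\times Z$. For $T_0\subset T\subset C\times Z$ the restrictions of $\Gamma(T\times I,T_0\times I)$ to the two ends are weak equivalences by the homotopy lifting property. They are natural in $(T,T_0)$.

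For (a) take $C=D^l$ and $Z=M$. For (b) write $B=\Sigma B'$, let $C$ be the reduced cone on $B'$, and pull the fibration back along $C\to C/B'=B$.
\end{proof}

\subsection{Whitehead squares}
Let $w_q=[\iota_q,\iota_q]\in\pi_{2q-1}(S^q)$. Like every Whitehead product, it satisfies $\Sigma w_q=0$.

\begin{thm}\label{squares}
{\rm(a)}~\cite{Ad} If $q$ is odd and $q\ne1,3,7$, then $w_q$ has order two.

{\rm(b)}~\cite{Ja} If $S^q$ admits $j$ linearly independent vector fields, then $w_q$ is a $j$-fold suspension.
\end{thm}

The Hurwitz--Radon construction gives three such fields for $q\equiv3\bmod4$ and fifteen for $q=127$.

\begin{defn}
Let $2\le l<b<N$. We call a map $\theta:S^{N-1}\to S^b$ {\em $l$-transient} if it is an $l$-fold suspension and $\Sigma^l\theta$ is null-homotopic.
\end{defn}

\begin{lemma}\label{retract}
Let $B=S^b\cup_\theta e^N$, where $\theta$ is $l$-transient. Then the subcomplex $Q=(B\wedge S^b)\cup(S^b\wedge B)$ is a retract of $B\wedge B$.
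\end{lemma}
\begin{proof}
Write $B=\Sigma^lB'$. Since $\Sigma^lB\simeq S^{b+l}\vee S^{N+l}$, we obtain
$$B\wedge B\cong B'\wedge\Sigma^lB\simeq\Sigma^bB\vee\Sigma^NB.$$
This is a wedge of spheres because $b,N\ge l$. Hence some map $S^{2N}\to B\wedge B$ has degree one on the top cell, which is the only cell outside $Q$. The resulting map $Q\vee S^{2N}\to B\wedge B$ is a homology isomorphism of simply connected complexes, so it is a homotopy equivalence. Therefore the inclusion of $Q$ has a left homotopy inverse. By the homotopy extension property it can be chosen to be a retraction.
\end{proof}

\section{Sections over the diagonal}

We write $\cd X\le j$ if $H^i(X;\mathcal F)=0$ for all $i>j$ and all local coefficients $\mathcal F$. The goal of this section is the following theorem.

\begin{thm}\label{diagonal}
Let $X$ be an $r$-connected finite complex and let $n\ge1$. Suppose that the number $k$ from {\rm(\ref{k})} is positive and $\cd X\le2k$. Then the restriction of every section of $J_n(X)$ to the diagonal is homotopic to $\kappa$.
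\end{thm}

We begin with a form of the fiberwise Freudenthal theorem (cf.~\cite{CJ}).

\begin{lemma}\label{Freud}
Let $X\subset\R^m$ be a finite complex with $\cd X\le2k$, $k\ge1$. Let $\alpha$ and $\kappa$ be sections of a fibration $E\to X$ with $k$-connected fibers. Denote the points of $T=X\times\R^m\times[-1,2]$ by $(x,v,s)$. Suppose that there are a compact set $C\subset T$, a map $u:C\to D^m$, and a map $\ell:C\to E$ over $X$ with the following properties.

{\rm(1)} At each point of the frontier of $C$ in $T$, either $|u|=1$ or $\ell=\kappa(x)$.

{\rm(2)} For some $\epsilon>0$, the slice of $C$ at $s=-1$ is $\{|v-x|\le\epsilon\}$, and on this slice $u=(v-x)/\epsilon$ and $\ell=\alpha(x)$.

{\rm(3)} On the slice of $C$ at $s=2$ we have $\ell=\kappa(x)$.

Then $\alpha$ is homotopic to $\kappa$.
\end{lemma}
\begin{proof}
We write the points of the join $S^{m-1}\ast E_x$ as $[u,e]$ with $u\in D^m$ and $e\in E_x$, where $e$ is irrelevant if $|u|=1$. Let $E'\to X$ be the fibration whose fiber over $x$ consists of the maps $D^m\to S^{m-1}\ast E_x$ extending the inclusion of $S^{m-1}$. Define $\eta:E\to E'$ by $\eta(e)(u)=[u,e]$.

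On the fibers $\eta$ is weakly equivalent to the map $E_x\to\Omega^m\Sigma^mE_x$, which is $(2k+1)$-connected by the Freudenthal theorem. The obstructions to compressing a homotopy from $\eta\alpha$ to $\eta\kappa$ into $E$ lie in the groups $H^{j-1}(X;\pi_j(E'_x,E_x))$ with $j\ge2k+2$. These groups vanish. So it suffices to show that $\eta\alpha\simeq\eta\kappa$.

Take $R$ such that $|v-x|<R$ on $C$, and let $T_R\subset T$ be the set $\{|v-x|\le R\}$. By the Tietze theorem $u$ extends to a map $\bar u:T_R\to D^m$ which equals $(v-x)/|v-x|$ on the sets $\{|v-x|=R\}$ and $\{s=-1,\ |v-x|\ge\epsilon\}$. Define a map on $T_R$ as $[\bar u,\ell]$ on $C$ and as $[\bar u,\kappa(x)]$ outside $C$. It is continuous by (1).

In the coordinate $(v-x)/R\in D^m$ this map is a homotopy of sections of $E'$. By (2) it starts at $[\bar u,\alpha(x)]$, and by (3) it ends at $[\bar u,\kappa(x)]$. The linear homotopy from $\bar u$ to $(v-x)/R$ joins these two sections to $\eta\alpha$ and $\eta\kappa$ respectively.
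\end{proof}

\begin{proof}[Proof of Theorem~\ref{diagonal}]
Let $\sigma$ be a section of $J_n(X)$. Let $E\to X$ and $\alpha$ be the restrictions of $J_n(X)$ and $\sigma$ to the diagonal. We separate the $0$-th term of the join and write
$$\sigma(x,y)=t\gamma+(1-t)\zeta .$$
Here $t=t(x,y)$, the path $\gamma=\gamma_{xy}$ is defined for $t>0$, and $\zeta$ lies in the join of the last $n$ factors. For a path $\omega$ from $y$ to $x$, let $\sigma(x,y)\cdot\omega\in E_x$ be the result of appending $\omega$ to every path of $\sigma(x,y)$.

We need a fiberwise map $q:E\to E$ that sends the set $\{t\le1/3\}$ to $\kappa$. Put $\varphi(t)=\max\{-1,3t-2\}$. For a point $t\lambda+(1-t)\zeta\in E_x$ define
$$q(t\lambda+(1-t)\zeta)=
\begin{cases}
\varphi(t)\lambda+(1-\varphi(t))\zeta&\text{if }\varphi(t)\ge0,\\
|\varphi(t)|\hat x+(1-|\varphi(t)|)\zeta&\text{if }\varphi(t)\le0.
\end{cases}$$
This formula is continuous for every map $\varphi:[0,1]\to[-1,1]$ with $\varphi(0)\le0$ and $\varphi(1)=1$. Hence the linear homotopy from $\varphi(t)$ to $t$ gives a fiberwise homotopy from $q$ to the identity.

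Embed $X$ in $\R^m$, and let $\rho$ be a retraction of an open $\delta$-neighborhood onto $X$. Choose $0<\epsilon<\delta$ such that $|\rho(v)-x'|<\delta$ whenever $x'\in X$ and $|v-x'|\le\epsilon$. For such $v$ and $x'$, let $\langle v,x'\rangle$ be the image under $\rho$ of the segment from $v$ to $x'$. It is a path from $\rho(v)$ to $x'$. If $x'=\rho(v)$, then it is a loop, and the linear homotopy to $x'$ followed by $\rho$ contracts it.

We construct the data of Lemma~\ref{Freud} in three stages. Throughout, $v$ lies in the closed $\epsilon$-neighborhood of $X$, $y=\rho(v)$, $t=t(x,y)$, and $\gamma=\gamma_{xy}$.

{\em Stage $0\le s\le1$.} The set $C$ is given by the inequalities
$$t\ge1/3,\qquad |v-\gamma(s)|\le\epsilon.$$
Let $\omega_s$ be the path that follows $\langle v,\gamma(s)\rangle$ from $y$ to $\gamma(s)$ and then returns to $x$ along $\gamma|_{[0,s]}$. We set
$$u=(v-\gamma(s))/\epsilon,\qquad \ell=q(\sigma(x,y)\cdot\omega_s).$$

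{\em Stage $1\le s\le2$.} We keep the slice of $C$ and the map $u$ as they are at $s=1$, and we deform $\ell$. The $0$-th loop of $\sigma(x,y)\cdot\omega_1$ consists of $\gamma$, the loop $\langle v,y\rangle$, and the reverse of $\gamma$. We contract $\langle v,y\rangle$ and then cancel $\gamma$ against its reverse. The weights and the other $n$ loops are left unchanged. After applying $q$ we obtain a deformation of $\ell$ to a point $|\varphi(t)|\hat x+(1-|\varphi(t)|)\zeta'$. Finally we increase the weight of $\hat x$ linearly to $1$. At $s=2$ we have $\ell=\kappa(x)$. At the points with $t=1/3$ we have $\ell=\kappa(x)$ during the whole stage.

{\em Stage $-1\le s\le0$.} Here $C$ is given by $|v-x|\le\epsilon$, and $u=(v-x)/\epsilon$. Since $\gamma(0)=x$, the path $\omega_0=\langle v,x\rangle\cdot\hat x$ does not involve $\gamma$. Therefore the formula $\ell=q(\sigma(x,\rho(v))\cdot\omega_0)$ makes sense on the whole slice at $s=0$. It agrees with the first stage, and it gives $\kappa(x)$ where $t\le1/3$. As $s$ decreases, we slide $v$ linearly to $x$ in this formula, remove the appended constant paths, and deform $q$ to the identity. At $s=-1$ we arrive at $\ell=\alpha(x)$.

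The set $C$ is compact, and conditions (2) and (3) hold. A point of $C$ with $|u|<1$ is interior to $C$ if $s<0$, and also if $s\ge0$ and $t>1/3$. At the remaining points with $|u|<1$ we have $s\ge0$ and $t\le1/3$, so $\ell=\kappa(x)$. This verifies (1), and Lemma~\ref{Freud} completes the proof.
\end{proof}

\begin{thm}\label{main}
Let $X$ be an $r$-connected finite complex with
$$\dim X\le2(r+1)(\TC(X)+1)-4.$$
Then $\TC^M(X)=\TC(X)$. If $\TC(X)\ge2$, then $\dim X$ may be replaced by $\cd X$.
\end{thm}
\begin{proof}
Let $n=\TC(X)$. If $n=0$ or $k\le0$, then $X$ is contractible and both invariants vanish. Otherwise take a section of $J_n(X)$. By Theorem~\ref{diagonal} its restriction to the diagonal is homotopic to $\kappa$. The diagonal inclusion is a closed cofibration, so this homotopy extends over $X\times X$. By Theorem~\ref{char}, $\TC^M(X)\le n$.
\end{proof}

\begin{cor}\label{aspherical}
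The equality $\TC^M(X)=\TC(X)$ holds for every finite complex with $\dim X\le2\cat X-2$ and for every finite aspherical complex.
\end{cor}
\begin{proof}
The first claim follows from the inequality $\cat X\le\TC(X)$. For aspherical $X$ we have $\cd X\le\cat X\le\TC(X)$ by~\cite{EG}. If $\TC(X)\ge2$, this gives $\cd X\le2\TC(X)-2$. If $\TC(X)\le1$, then $\cat X\le1$ and $\pi_1(X)$ is free. A wedge of two or more circles has $\TC=2$, so $X$ is homotopy equivalent to a point or to a circle. These are Lie groups, for which the equality is known~\cite{Dr1}.
\end{proof}

\section{$\TC$ of a wedge with an extra cell}

\subsection{The complexes}
Let $\F$ be $\R$ or $\C$, and let $d=\dim_\R\F$. Given $c=c_1\le c_2$, we put $n=c_1+c_2$ and
$$Y=\F P^{c_1}\vee\F P^{c_2},\qquad L=\F P^{c-1}\vee\F P^{c-1}\subset Y.$$
Let $S_i$ be the unit sphere of $\F^{c_i+1}$. Its dimension is $m_i=d(c_i+1)-1$. Let $W_0=S_1\vee S_2$, and let $z:W_0\to Y$ be the wedge of the two projections. Put $b=m_1+m_2-1$, and let $w:S^b\to W_0$ be the attaching map of the top cell of $S_1\times S_2$.

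For an $l$-transient map $\theta:S^{N-1}\to S^b$ we define
$$B=S^b\cup_\theta e^N,\qquad W=W_0\cup_wB,\qquad X=Y\cup_{zw}B.$$
Thus, $X=Y\cup_{zw\theta}e^N$. The map $z$ extends to a map $h:W\to X$.

We consider two cases. In both of them $\theta$ exists by Theorem~\ref{squares}(b).

\smallskip
{\em The real case.} Here $\F=\R$, $c_2=c+1$, and $n=2c+1\ge15$ with $n\equiv3\bmod4$. Then $b=n-1$. We take a $2$-transient $\theta$ with $\Sigma\theta=w_n$, so $N=2n-1$.

\smallskip
{\em The complex case.} Here $\F=\C$ and $c_1=c_2=30$. Then $n=60$ and $b=121$. Since $w_{127}$ is a $13$-fold suspension, there is a $7$-transient $\theta$ with $\Sigma^6\theta=w_{127}$. Here $N=248$.

\smallskip
From now on $X$ is one of these complexes and $J=J_n(X)$. The fibers of $J$ are $k$-connected with $k=dn+d-2$. Note that
\begin{equation}\label{dim}
\dim(W_0\times L)=m_2+d(c-1)=dn-1\le k.
\end{equation}

\subsection{Extension over the extra cell}

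\begin{prop}\label{kill}
Let $Z$ be $Y$ or $X$. For any fibration over $Z$ with a preferred section, every pointed map $g:S^b\to\Gamma(Z,L)$ extends over $B$.
\end{prop}
\begin{proof}
First let $Z=Y$. Then $\Gamma(Y,L)$ is the product of the two spaces $\Gamma(\F P^{c_i},\F P^{c-1})$. For each $i$ there is a relative homeomorphism
$$(D^l\times M,\partial(D^l\times M))\to(\F P^{c_i},\F P^{c-1})$$
with $M$ a compact manifold. If $c_i=c$, it is the characteristic map of the top cell. In the remaining case $\R P^{c+1}$ is obtained from $\R P^{c-1}$ by attaching the disk bundle of a rank $c$ vector bundle over $\R P^1$. Since the base is a circle, this bundle has a trivial summand of rank $l=2$.

By Lemma~\ref{untwist}(a), $\Gamma(Y,L)$ is weakly equivalent to an $l$-fold loop space. The adjoint of $g\theta$ factors through $\Sigma^l\theta$, which is null-homotopic. Hence $g$ extends over $B$.

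Now let $Z=X$. Since $X=Y\cup_{zw}B$, we have
$$\Gamma(X,L)=\Gamma(Y,L)\times_{\Gamma(S^b,o)}\Gamma(B,o).$$
We have just shown that the first component of $g$ extends over $B$. It remains to lift the resulting map $B\to\Gamma(S^b,o)$ to $\Gamma(B,o)$, with the lift prescribed on $S^b$.

The solvability of all such pointed lifting problems is invariant under weak equivalences of Serre fibrations. So, by Lemma~\ref{untwist}(b) for the pair $(\text{point},\emptyset)$, we may replace $\Gamma(B,o)\to\Gamma(S^b,o)$ by $\Map_*(B,F)\to\Map_*(S^b,F)$, where $F$ is the fiber. The problem then asks to extend a map $(B\wedge S^b)\cup(S^b\wedge B)\to F$ over $B\wedge B$. This is possible by Lemma~\ref{retract}.
\end{proof}

\begin{prop}\label{extend}
Let $Z$ be $Y$ or $X$. Let $\sigma$ be a section of $J$ over $(Y\times Z)\cup(X\times o)$. Suppose that there is a section $\tau$ over $h\times1:W\times Z\to X\times X$ which agrees with the pull-back of $\sigma$ on $W\vee Z=(W\times o)\cup(o\times Z)$. Then $\sigma$ extends over $X\times Z$.
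\end{prop}
\begin{proof}
By (\ref{dim}) and Lemma~\ref{paste} we may assume that $\tau$ agrees with the pull-back of $\sigma$ on $W_0\times L$ as well. We pull $\tau$ back to $B\times Z$ and take it as the preferred section. The map $B\to W$ takes $S^b$ to $W_0$. Therefore the pull-back of $\sigma$ to $S^b\times Z$ is a point in the target of the restriction map
$$\Gamma(B\times Z,\,B\times L\cup o\times Z)\to\Gamma(S^b\times Z,\,S^b\times L\cup o\times Z).$$
By Lemma~\ref{untwist}(b) and Proposition~\ref{kill} this map is onto on path components. Being a Serre fibration, it is surjective.

So the pull-back of $\sigma$ extends to a section over $B\times Z$ that equals $\tau$ on $B\times o$. Together with $\sigma|_{Y\times Z}$ it defines a section over $X\times Z$. This section equals $\sigma$ on $X\times o$, since $\tau$ agrees with the pull-back of $\sigma$ on $W\times o$.
\end{proof}

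\subsection{The upper bound}

\begin{thm}\label{upper}
In both cases $\TC(X)\le n$.
\end{thm}
\begin{proof}
First we choose compatible sections over $X\vee X$ and $W\times X$. We have $\cat W\le2$ and $\cat X\le c_2+1$. Hence $J_{c_2+3}(X)\subset J$ has a section $\tau$ over $W\times X$. We may assume that $\tau(o,o)=\kappa(o)$. Define a section $\sigma_0$ over $X\vee X$ by setting $\sigma_0(o,x)=\tau(o,x)$ and letting $\sigma_0(x,o)$ be the same point with all paths reversed.

Over $W\times o$ we now have two sections, $\tau$ and the pull-back of $\sigma_0$. Both use only the join coordinates $0,\dots,c_2+3$. Since $\cat W\le2$, there is a third section that uses only the coordinates $n-2,n-1,n$. The two sets of coordinates are disjoint because $c\ge6$. So both sections are linearly homotopic to the third one, and hence they are homotopic to each other. The fiber is simply connected, so the homotopy can be made stationary at $(o,o)$. After deforming $\tau$ in $J$ rel $o\times X$, we may assume that $\tau$ agrees with the pull-back of $\sigma_0$ on all of $W\vee X$.

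Next we paste a section over $Y\times Y$. The fibration $J$ has a section over each of the four products $\F P^{c_i}\times\F P^{c_j}$. Indeed, they have dimension at most $k+1$, except for $\R P^{c+1}\times\R P^{c+1}$. For this product we use the inequality $\TC(\R P^{c+1})\le2c+1=n$. It holds because $\TC(\R P^j)$ is at most the immersion dimension of $\R P^j$~\cite{FTY}, which is at most $2j-1$ for $j>1$ by Whitney's theorem. By Lemma~\ref{paste} each of the four sections can be deformed to agree with $\sigma_0$ on $\F P^{c_i}\vee\F P^{c_j}$. The products meet only inside $Y\vee Y$. Thus, we obtain a section over $Y\times Y$ that agrees with $\sigma_0$ on $Y\vee Y$.

Proposition~\ref{extend} with $Z=Y$ now gives a section over $X\times Y$ that agrees with $\sigma_0$ on $X\vee Y$. Reversing all paths, we obtain a section over $Y\times X$ that agrees with $\sigma_0$ on $Y\vee X$. We extend it by $\sigma_0$ over $X\times o$ and apply Proposition~\ref{extend} with $Z=X$. The result is a section of $J$ over $X\times X$. By Theorem~\ref{char}, $\TC(X)\le n$.
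\end{proof}

\section{$\TC^M$ of a wedge with an extra cell}

We keep the notation of the previous section and show that $\TC^M(X)>n$.

\subsection{An equivariant map}
Let $K_1$ and $K_2$ be two copies of the group of unit scalars in $\F$, and let $G$ be their free product. In the real case $G$ is the infinite dihedral group. In the complex case we give $G$ the topology of the free topological product~\cite{Gr}. Then $G$ is a countable CW complex with one $j$-cell for every alternating sequence $i_1,\dots,i_j$ of ones and twos. This cell is the image of the top cell of the torus $K_{i_1}\times\dots\times K_{i_j}$ under multiplication. In particular, all cells are cycles.

Let $a_i$ be the fundamental class of $K_i$. For $d=1$ it is the sum of the two elements of $K_i$. The Pontryagin algebra of $G$ is
\begin{equation}\label{algebra}
H_*(G;\Z_p)=\Z_p\langle a_1,a_2\rangle/(a_1^2,a_2^2).
\end{equation}
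Here and below $\Z_p$ is the field with $p$ elements, $p=2$ in the real case, and $p$ is any prime in the complex case.

Let $E_jG$ be the join of $j+1$ copies of $G$ with the CW topology, and put $\Phi=E_nG$. The group $G$ acts diagonally on $\Phi$ from the left and from the right. The space $\Sigma G$ is homotopy equivalent to a wedge of spheres. For $d=2$ this holds because its homology is free and is generated by suspended tori, which are wedges of spheres up to homotopy. Hence $\Phi\simeq\Sigma^nG^{\wedge(n+1)}$ is homotopy equivalent to a wedge of spheres of dimensions at least $n$. For $d=2$ it has finite type.

\begin{lemma}\label{free}
If $\mu\in\tilde H_*(\Phi;\Z_p)$ and $a_1\mu=a_2\mu=0$, then $\mu=0$. The same holds for the right action.
\end{lemma}
\begin{proof}
The inclusion $E_{n-1}G\to\Phi$ is null-homotopic. So $\tilde H_*(\Phi)$ embeds in
$$H_*(\Phi,E_{n-1}G)\cong H_*(G\times(CE_{n-1}G,E_{n-1}G)),$$
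where $C$ stands for the cone. The substitution $(g,\zeta)\mapsto(g,g^{-1}\zeta)$ turns the diagonal action into the action on the first factor. Hence this module is free over $H_*(G)$.

The alternating words form a basis of the algebra (\ref{algebra}). The kernel of left multiplication by $a_i$ is spanned by the words that begin with $a_i$. Thus the two kernels intersect trivially. The proof for the right action is symmetric.
\end{proof}

The Hopf bundles induce a left principal $G$-bundle $P^+$ over the wedge $Y^+=\F P^{c_1+1}\vee\F P^{c_2+1}$. We glue its two parts so that the base points of $S_1$ and $S_2$ coincide. Then $W_0\subset P^+$, and $K_i$ acts on $S_i$ by scalar multiplication. The inclusion $W_0\subset P^+$ is null-homotopic, since $S_i$ contracts in the unit sphere of $\F^{c_i+2}$. So it extends over $W$. The projection of this extension, together with the inclusion of $Y$, defines a map $X\to Y^+$.

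Let $P\to X$ be the pull-back of $P^+$. By construction $h$ has a lift $\tilde h:W\to P$ that extends the inclusion $W_0\subset P$.

\begin{prop}\label{f}
If $\TC^M(X)\le n$, then there is a map $f:P\times P\to\Phi$ such that
$$f(gv,g'v')=g\,f(v,v')\,g'^{-1}\quad\text{for all }g,g'\in G,$$
and the map $v\mapsto f(v,v)$ is null-homotopic.
\end{prop}
\begin{proof}
Let $U_i$ and $s_i$ be as in the definition of $\TC^M$. We view $s_i$ as a homotopy between the two projections $U_i\to X$ that is stationary on the diagonal. The covering homotopy theorem~\cite[11.3]{St} gives isomorphisms $\phi_i:P_y\to P_x$ of $G$-spaces, which depend continuously on $(x,y)\in U_i$ and are identities for $x=y$. For $v\in P_x$ and $v'\in P_y$ define $g_i(v,v')\in G$ by $v=g_i(v,v')\phi_i(v')$.

Take a partition of unity $\{t_i\}$ with supports in the sets $U_i$, and put $f=\sum t_ig_i$. The supports are compact, so $f$ is continuous for the CW topology. The equivariance is clear. All points $f(v,v)$ lie in the simplex spanned by the $n+1$ copies of the unit of $G$.
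\end{proof}

In the next two subsections $f$ is a map as in Proposition~\ref{f}, and
$$F=f\circ(\tilde h\times\tilde h):W\times W\to\Phi .$$

\subsection{The cross terms}
Let $\mu_{12}=F_*[S_1\times S_2]$ and $\mu_{21}=F_*[S_2\times S_1]$. These classes lie in $H_{b+1}(\Phi;\Z_2)$.

\begin{prop}\label{cross}
$\mu_{12}+\mu_{21}\ne0$.
\end{prop}
\begin{proof}
We use $\Z_2$ coefficients. The sphere $S_i$ is $K_i$-invariant, and $a_i[S_i]=0$ in $H_*(S_i)$. By equivariance, $a_1\mu_{12}=0$ and $a_2\mu_{21}=0$. If $\mu_{12}=\mu_{21}$, then both classes vanish by Lemma~\ref{free}. So it suffices to show that $\mu_{12}\ne0$.

Let $K=K_1\times K_2$. Consider the homomorphism $G\to K$ that is the identity on $K_1$ and the inversion on $K_2$. It induces a map $\Phi\to E_nK$. The composition $\psi:S_1\times S_2\to E_nK$ of $F$ with this map is $K$-equivariant. Thus, $\psi$ is a map of principal $K$-bundles over a map
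$$\bar\psi:\F P^{c_1}\times\F P^{c_2}\to B_nK=E_nK/K.$$
Let $x_1,x_2\in H^d(B_nK)$ be the Euler classes of the two associated $\F$-line bundles, and let $\xi=x_1^{c_1}x_2^{c_2}$. Then $\bar\psi^*\xi\ne0$.

The space $B_{n-1}K$ is covered by $n$ open sets over which the bundle is trivial. Since $\xi$ is a product of $n$ Euler classes, it vanishes on $B_{n-1}K$. Hence it comes from $H^{dn}(B_nK,B_{n-1}K)$.

Under the relative homeomorphism
$$K\times(CE_{n-1}K,E_{n-1}K)\to(E_nK,E_{n-1}K)$$
given by the substitution from the proof of Lemma~\ref{free}, the bundle becomes a product. Therefore integration along the fiber (the transfer if $d=1$)
$$\pi_!:H^{dn+2d-2}(E_nK,E_{n-1}K)\to H^{dn}(B_nK,B_{n-1}K)$$
is surjective. Note that $dn+2d-2=b+1$. Thus, $\xi=\pi_!\xi'$ for some $\xi'\in H^{b+1}(E_nK)$. By naturality $\pi_!\psi^*\xi'=\bar\psi^*\xi\ne0$. So $\psi^*\xi'$ is the top class of $S_1\times S_2$, and $\mu_{12}\ne0$.
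\end{proof}

\subsection{The axes}
Let $F_1$ and $F_2$ be the restrictions of $F$ to $W\times o$ and $o\times W$. Put $e=0$ in the real case and $e=2$ in the complex case.

\begin{prop}\label{axes}
The maps $\Sigma^eF_1$ and $\Sigma^eF_2$ are null-homotopic.
\end{prop}
\begin{proof}
We treat $F_1$ by means of the right action. For $F_2$ one uses the left action in the same way.

{\em The real case.} Since $W$ is compact, $F_1(W)$ lies in the join of $n+1$ copies of a finite set $A\subset G$. Since $G$ is infinite, there is $g\in G$ with $Ag^{-1}\cap A=\emptyset$. The points $o$ and $go$ are joined by a path in $P$, because $K_1$ and $K_2$ generate $G$ and the spheres $S_i$ are connected. Hence
$$F_1=f(\tilde h(\cdot),o)\simeq f(\tilde h(\cdot),go)=F_1g^{-1}.$$
Consider a map of sets $G\to G$ that is the identity on $A$ and is constant outside $A$. The induced self-map of $\Phi$ does not change $F_1$, and it takes the image of $F_1g^{-1}$ into one simplex. Therefore $F_1$ is null-homotopic.

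{\em The complex case.} Let $T_i:\Sigma^2\Phi\simeq\Phi\ast K_i\to\Sigma\Phi$ be the Hopf construction on the action $(\zeta,g)\mapsto\zeta g^{-1}$ of $K_i$. On reduced homology it induces, up to sign, right multiplication by $a_i$.

The circle $K_io$ contracts in $S_i\subset P$. Hence the map
$$W\times K_i\to\Phi,\qquad (v,g)\mapsto F_1(v)g^{-1}=f(\tilde h(v),go),$$
is homotopic to a map that factors through the projection to $W$. The Hopf construction on such a map is null-homotopic. By naturality, $T_i\circ\Sigma^2F_1$ is null-homotopic for $i=1,2$.

Let $T:\Sigma^2\Phi\to\Sigma\Phi\vee\Sigma\Phi$ be the sum of $T_1$ mapped to the first summand and $T_2$ mapped to the second. Since $\Sigma^2F_1$ is a suspension, $T\circ\Sigma^2F_1$ is null-homotopic.

By Lemma~\ref{free}, $T$ is injective on homology mod $p$ for all primes $p$. The integral homology groups involved are free and finitely generated, so $T_*$ is split injective over $\Z$. Both spaces are simply connected wedges of spheres up to homotopy. Hence a left inverse of $T_*$ is induced by a map $R$, and $RT$ is a homotopy equivalence. Therefore $\Sigma^2F_1$ is null-homotopic.
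\end{proof}

\subsection{The diagonal}
Let $\bar\Delta:W\to W\wedge W$ be the reduced diagonal, and let $\pi:W\to W/W_0=S^N$ be the quotient map.

\begin{lemma}\label{reduced}
There is a map $j:S^{b+1}\to W_0\wedge W_0$ such that $\bar\Delta\simeq j\circ\Sigma\theta\circ\pi$ and
$$j_*[S^{b+1}]=[S_1\wedge S_2]+[S_2\wedge S_1]\pmod 2.$$
\end{lemma}
\begin{proof}
A null-homotopy of the diagonal $S^1\to S^1\wedge S^1$ gives a null-homotopy of the reduced diagonal of any suspension. It is natural for suspended maps. We apply it to $W_0$, to $B$, and to $S^b\subset B$. The map $\bar\Delta_{W_0}w=(w\wedge w)\bar\Delta_{S^b}$ then has two null-homotopies. Together they define a map $j:\Sigma S^b\to W_0\wedge W_0$, which does not depend on $\theta$.

Replace the domain $W$ by the reduced double mapping cylinder of $W_0\leftarrow S^b\to B$. Deform $\bar\Delta$ to the constant map on $W_0$ and on $B$ by the chosen null-homotopies. The result is the map to $\Sigma S^b$ that collapses both ends, followed by $j$. By the Puppe sequence of $\theta$, this collapsing map is $\pm\Sigma\theta\circ\pi$. We absorb the sign in $j$.

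The same argument applies when $\theta$ is the identity of $S^b$. Then $W=S_1\times S_2$, and $j_*[S^{b+1}]$ is, up to sign, the reduced coproduct of the fundamental class. This gives the stated formula.
\end{proof}

\begin{thm}\label{sharp}
In both cases $\TC(X)=n$ and $\TC^M(X)=n+1$.
\end{thm}
\begin{proof}
In view of (\ref{one}) and Theorem~\ref{upper} it suffices to show that $\TC^M(X)>n$. Assume the contrary. Then we have a map $F$ as above, and its restriction to the diagonal of $W\times W$ is null-homotopic.

By Proposition~\ref{axes} the map $\Sigma^eF$ is null-homotopic on $\Sigma^e(W\vee W)$. So up to homotopy it factors through a map $\bar F:\Sigma^e(W\wedge W)\to\Sigma^e\Phi$. By Lemma~\ref{reduced} the composition
$$\bar F\circ\Sigma^ej\circ\Sigma^{e+1}\theta\circ\Sigma^e\pi$$
is null-homotopic.

The mod $2$ Hurewicz image of $\bar F\circ\Sigma^ej$ is the $e$-fold suspension of $\mu_{12}+\mu_{21}$. It is nonzero by Proposition~\ref{cross}. Since $\Sigma^e\Phi$ is a wedge of spheres up to homotopy, its projection to some summand $S^{b+e+1}$ turns $\bar F\circ\Sigma^ej$ into a map of odd degree $\nu$. As $\Sigma^{e+1}\theta$ is a suspension, we obtain that
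$$(\nu\,\Sigma^{e+1}\theta)\circ\Sigma^e\pi:\Sigma^eW\to S^{b+e+1}$$
is null-homotopic.

We have $[\Sigma^{e+1}W_0,S^{b+e+1}]=0$, because $m_2<b$. So the Puppe sequence of the pair $(W,W_0)$ implies that $\nu\,\Sigma^{e+1}\theta=0$. In the real case this says that $\nu w_n=0$. In the complex case three more suspensions give $\nu w_{127}=0$. Both contradict Theorem~\ref{squares}(a).
\end{proof}

The last claim of Theorem B follows from this theorem and Theorem~\ref{main}.

For CW complexes $\TC^M(X)$ is the relative category of the diagonal map~\cite{CGV}. So Theorem C also shows that the conjecture of Doeraene and El Haouari~\cite{DE} fails for simply connected finite complexes.

\begin{cor}
There is a map of simply connected finite complexes which admits a retraction and whose relative category exceeds its sectional category.
\end{cor}

\section{Further questions}

We have proved that the bound of Theorem A is optimal when $r=0$ and $\TC(X)=15,19,23,\dots$. We do not know the optimal bound for the other values of $r$ and $\TC(X)$.

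\begin{question}
What is the least dimension of an $r$-connected finite complex with $\TC=n$ and $\TC^M=n+1$ when $r\ge1$?
\end{question}

By Theorem A, a closed manifold $M$ with $\TC^M(M)\ne\TC(M)$ must satisfy $\TC(M)\le(\dim M+1)/2$.

\begin{question}
Does such a manifold exist?
\end{question}

\end{document}
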